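\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\deff}{\stackrel{\rm def}{=}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\babs}[1]{\bigl\lvert#1\bigr\rvert}
\newcommand{\Babs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[A short proof of the CLT for convolution equations]{A short proof of
the central limit theorem for convolution equations and weakly self-avoiding
walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

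\begin{abstract}
Bolthausen and Ritzmann proved a pointwise central limit theorem with Gaussian
error bounds for renewal type equations on $\Zd$, $d\ge5$, and deduced the same
estimate for weakly self-avoiding walks. We give a short, self-contained proof
of both results.

The solution is written as a random walk convolved, in space and time, with a
geometric series. One estimate on the ratio of this series yields both the
asymptotics of the total mass and the local bounds.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Results}

\subsection{Introduction}

Give a nearest-neighbour path in $\Zd$ one factor $1-\lambda$ for each pair of
times at which it occupies the same site. For $0<\lambda<1$ these weights define
the weakly self-avoiding walk. Brydges and Spencer \cite{BS} showed that it is
diffusive if $d\ge5$ and $\lambda$ is small. Their tool, the lace expansion,
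leads to a convolution equation of the form
\begin{equation}\label{conv}
C_0=\delta_0,\qquad C_n=S*C_{n-1}+\sum_{m=1}^n\Pi_m*C_{n-m},\quad n\ge1,
\end{equation}
where $S$ is a step distribution and the signed measure $\Pi_m$ can be bounded
in terms of $C_0,\dots,C_{m-1}$.

Slade \cite{S87} and Hara and Slade \cite{HS} extended the method to the
strictly self-avoiding walk, and an induction in Fourier space was developed in
\cite{NLE,GLE}. Pointwise estimates at a fixed time, with Gaussian tails, are
due to Bolthausen and Ritzmann \cite{BR}, who used two successive fixed point
arguments. Avena, Bolthausen and Ritzmann \cite{ABR} simplified and sharpened
that approach for walks in $\Rd$ with normal steps, where the lattice
approximations are absent. For the Green's function, in which time is summed
out, several short arguments are now known, with the lace expansion
\cite{BHK,S22,LS} and without it \cite{DP,DMPS}. They do not provide pointwise
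estimates at a fixed time.

The purpose of this paper is to give a comparably short proof of the lattice
theorems of \cite{BR}. We use no result from the papers above. In particular,
the lace expansion and the random walk estimates are derived in the appendices.

\subsection{The Weakly Self-Avoiding Walk}

Measures on $\Zd$ are written as capital letters, and $*$ is convolution on
$\Zd$. For a signed measure $H$ we put $h\deff\sum_xH(x)$ and
$\ul h\deff\sum_xx^2H(x)$, and likewise for other letters. Let $D$ be the uniform
distribution on the neighbours of $0$. Let
$\varphi_t(x)\deff(2\pi t)^{-d/2}e^{-x^2/2t}$ for $t>0$, and
$\varphi_0\deff\delta_0$. The connectivities of the walk are
\begin{equation}\label{Cdef}
C_n(x)\deff\sum_{\omega}\ \prod_{0\le s<t\le n}
\bigl(1-\lambda\one\{\omega(s)=\omega(t)\}\bigr),
\end{equation}
where $\omega$ runs through the nearest-neighbour paths of length $n$ from $0$
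to $x$.

\begin{thm}[{\cite[Theorem 1.1]{BR}}]\label{thm-main}
For $d\ge5$ there are $\lambda_0,\nu,K>0$, depending only on $d$, with the
following property. For each $\lambda\in[0,\lambda_0]$ there are
$\alpha,\mu,\delta>0$ such that
\[
c_n=\alpha\mu^n\bigl(1+O(n^{-1/2})\bigr)
\]
and, whenever $n\ge1$ and $n-\norm{x}_1$ is even,
\begin{equation}\label{main2}
\Babs{\frac{C_n(x)}{c_n}-2\varphi_{n\delta}(x)}
\le K\Bigl[n^{-1/2}\varphi_{n\nu}(x)
+n^{-d/2}\sum_{1\le j\le n/2}j\,\varphi_{j\nu}(x)\Bigr].
\end{equation}
\end{thm}

The general results behind it, \cite[Theorems 3.1 and 3.4]{BR}, are proved below
as Theorem \ref{thm-local} and Corollary \ref{cor-B}.

\subsection{Strategy and Sources of the Proof}

Multiply \eqref{conv} by $z^n$, with $z$ chosen so that the coefficients have
total mass one. We compare $A_n=z^nC_n$ with the convolution powers $P_n$ of a
measure which has the right variance. If $\star$ denotes convolution in space
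and time, then $A=P+R\star A$ with a small residual $R$, and hence
\[
A=Q\star P,\qquad Q=\sum_{j\ge0}R^{\star j}.
\]
Three observations keep the proof short.

First, $R$ has a majorant $\gamma$ with $\gamma\star\gamma\le K\gamma$. So $Q$
has the same majorant, and the theorem can be read off from $A=Q\star P$. The
masses $a_n$ are simply the partial sums of the $q_m$, and $z$ comes from the
intermediate value theorem. In \cite{BR,ABR} the masses require a nonlinear fixed
point problem of their own, after which a second contraction is set up in a
space weighted by the final error term.

Second, all expansions are made around $P_n$ itself, and the normal density
enters only at the very end. The Edgeworth expansion, the large deviation
estimates and the Taylor remainders of \cite{BR} are then replaced by Schwarz's
lemma. Since $P_n$ may be signed, the periodic case needs no separate argument.

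Third, every lace diagram is a union of three paths, so that it can be bounded
in one step.

Several ingredients are borrowed. The majorants $\psi$ and $\chi$ below, the
comparison with a walk of matched variance, the truncation of the kernels in an
induction, and the use of Cauchy--Schwarz on the diagrams come from \cite{BR}. A
residual bound of the same shape as Lemma \ref{lem-R} is one of the estimates in
\cite[Section 2]{ABR}. Inverting the residual in a convolution algebra is the
idea of Bolthausen, van der Hofstad and Kozma \cite{BHK} for the Green's
function, and Section \ref{sec-local} is a space-time version of it; for the
matching of moments see also \cite{HHS,S22,LS}. Section \ref{sec-const} combines
the bootstrap of \cite{S87} with successive approximations of the critical
point, as in \cite{NLE,GLE}. Complex frequencies are a standard way to obtain
Gaussian bounds for convolution powers, see \cite{RS}. The derivation of the lace
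expansion is the inclusion-exclusion argument of \cite[Section 5.1]{MS}, written
with stopping times.

\section{Local Estimates in High Dimensions}\label{sec-local}

Let $d\ge5$ and fix a period $p\in\{1,2\}$. Call $x$ \emph{admissible at time
$n$} if $p$ divides $n-\norm{x}_1$. Let $\M_n$ be the set of signed measures which
are carried by these sites, have all exponential moments, and are invariant under
permutations and sign changes of the coordinates. Then
$\M_m*\M_n\subset\M_{m+n}$. We write
$\hat H(\zeta)\deff\sum_yH(y)e^{-i\zeta\cdot y}$.

Let $S\in\M_1$ be a probability measure supported in $\{\abs x\le\ell\}$ such
that, for some $\eta>0$,
\begin{equation}\label{S}
1-\abs{\hat S(\xi)}\ge4\eta\xi^2\qquad\text{for }
\xi\in\BB\deff[-\pi/p,\pi/p]\times[-\pi,\pi]^{d-1}.
\end{equation}
Such an $\eta$ exists whenever the walk with step $S$ is irreducible with period
$p$. Indeed, in that case $\abs{\hat S}<1$ on $\BB\setminus\{0\}$, while
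$1-\hat S(\xi)\sim\ul s\,\xi^2/2d$ at zero. In particular, $S=D$ is allowed with
$p=2$. Note that $8d\eta\le\ul s\le\ell^2$.

Fix $\nu\ge2$ and put $g_k\deff\varphi_{k\nu}$ for $k\ge0$. The letter $K$ stands
for varying constants which depend only on $d,\ell,\eta,\nu$, and `small' refers
to the same parameters. For $s,t\ge1$ and $\theta\in\Rd$ we have
\begin{equation}\label{gauss}
\varphi_s*\varphi_t\le2^d\varphi_{s+t},\qquad
\sum_x\varphi_t(x)e^{\theta\cdot x}\le2^de^{t\theta^2/2}.
\end{equation}
Completing the square reduces both claims to $\sum_y\varphi_r(y-w)\le2^d$ for
$r\ge1/2$ and $w\in\Rd$. This holds because the sum factorizes, and each
one-dimensional sum is at most the integral plus the maximum. Also, plainly,
\begin{equation}\label{mono}
g_k\le(n/k)^{d/2}g_n\qquad\text{for }1\le k\le n.
\end{equation}

The kernels, the residual and the final error will be bounded, respectively, by
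\begin{gather*}
\psi_n\deff n^{-d/2}\sum_{k=1}^nk^{1-d/2}g_k,\qquad
\gamma_n\deff n^{-3/2}g_n+n^{-d/2}\sum_{k=1}^ng_k,\\
\chi_n\deff n^{-1/2}g_n+n^{-d/2}\sum_{k=1}^nk\,g_k .
\end{gather*}
By \eqref{mono} we have $\chi_n\le Kg_n$, and the terms with $k>n/2$ contribute at
most $Kn^{2-d/2}g_n\le Kn^{-1/2}g_n$ to $\chi_n$. Thus $\chi_n$ is at most a
constant times the bracket in \eqref{main2}.

\begin{thm}[Local estimates]\label{thm-local}
There is $\nu_0=\nu_0(d,\ell)\ge2$ such that the following holds for
$\nu\ge\nu_0$ and small $\eps\ge0$. Let $W_m\in\M_m$ satisfy
$\abs{W_m}\le\eps\psi_m$ for $m\ge1$, and put
\begin{equation}\label{param}
z\deff1-\sum_mw_m,\qquad\alpha^{-1}\deff z+\sum_mm\,w_m,\qquad
\delta\deff\frac\alpha d\Bigl(z\ul s+\sum_m\ul w_m\Bigr).
\end{equation}
Define $A_0\deff\delta_0$ and
\begin{equation}\label{A}
A_n\deff zS*A_{n-1}+\sum_{m=1}^nW_m*A_{n-m}.
\end{equation}
Then, for $n\ge1$ and $x$ admissible at time $n$,
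\begin{equation}\label{local}
\abs{a_n-\alpha}\le K\eps n^{-1/2},\qquad
\abs{A_n(x)-p\,a_n\varphi_{n\delta}(x)}\le K\chi_n(x).
\end{equation}
Moreover $\abs{A_n}\le Lg_n$ for all $n\ge0$, where $L=L(d,\ell,\eta,\nu)\ge1$.
\end{thm}

Theorems 3.1 and 3.4 of \cite{BR} are the cases $p=1$ and $p=2$, with
$W_m=\lambda a_mB_m$; see Corollary \ref{cor-B}.\footnote{In \cite{BR}
irreducibility is left implicit, and $K$ is said to depend on $d$ and $\ell$
alone. A dependence on $\eta$ cannot be avoided. Take $W=0$ and
$S=(1-t)D+tD*D$. A bound uniform in $t>0$ would give
$\varphi_{n/d}(x)\le K\chi_n(x)$ whenever $n-\norm x_1$ is odd. For
$\abs x\sim\sqrt n$ the left side is of order $n^{-d/2}$, while the right side is
$O(n^{-(d+1)/2})$.} The assumptions $\ul s\ge1$ and, for $p=2$, $\delta\ge1/d$
made there are not needed.

For the proof, let $\norm H_m$ be the infimum of $t_1+\dots+t_m$ over all
$t_k\ge0$ with $\abs H\le\sum_{k=1}^mt_kg_k$. Thus
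\begin{equation}\label{sizes}
\norm{\psi_m}_m\le3m^{-5/2},\qquad\norm{\gamma_m}_m\le2m^{-3/2}.
\end{equation}
From \eqref{gauss} we get
\begin{equation}\label{mom}
\sum_x\abs{H(x)}e^{\theta\cdot x}\le2^d\norm H_m\,e^{m\nu\theta^2/2},\qquad
\abs h\le K\norm H_m,\qquad\abs{\ul h}\le Km\norm H_m.
\end{equation}
For the last bound, take $\theta$ of length $m^{-1/2}$ along each axis and use
$y^2\le e^y+e^{-y}$.

In particular, the series in \eqref{param} converge absolutely, and $z-1$,
$\alpha-1$ and $d\delta-\ul s$ are bounded by $K\eps$ in absolute value. Define
$\kappa$ by $(1+2\kappa)\ul s=d\delta$, so that $\abs\kappa\le K\eps\le1/4$. The
reference walk is
\[
E\deff(1-\kappa)S+\kappa S^{*3}\in\M_1,\qquad P_n\deff E^{*n}.
\]
The signed measure $E$ has mass one and $\ul e=d\delta$. Put
$V_1\deff zS+W_1-E$ and $V_m\deff W_m$ for $m\ge2$. Since $S$ has bounded range
and $\psi_1=g_1$, we have $\abs{V_m}\le K\eps\psi_m$ for all $m\ge1$. The
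definitions \eqref{param} become
\begin{equation}\label{cancel}
\sum_mv_m=0,\qquad\sum_mm\,v_m=\alpha^{-1}-1,\qquad
\sum_m(\ul v_m-md\delta\,v_m)=0.
\end{equation}

For sequences of measures let $(U\star U')_n\deff\sum_{m=0}^nU_m*U'_{n-m}$, and
set $V_0=\gamma_0=0$. Equation \eqref{A} reads $A_n=E*A_{n-1}+(V\star A)_n$.
Iterating it gives $A=P+R\star A$ with $R\deff V\star P$. Therefore
\begin{equation}\label{AQP}
A=Q\star P,\qquad Q\deff\sum_{j\ge0}R^{\star j}.
\end{equation}
As $R_0=0$, this sum is finite at each time, $Q_0=\delta_0$, and $Q_n\in\M_n$.

We need three lemmas. The first concerns only the reference walk and is proved in
Appendix \ref{app-walk}, where $\nu_0$ is chosen.

\begin{lem}\label{lem-P}
Let $n\ge1$.

\textup{(a)} We have $\abs{P_n}\le Kg_n$, and
$\abs{P_n-p\,\varphi_{n\delta}}\le Kn^{-1}g_n$ at admissible sites.

\textup{(b)} There is a function $P'_n$ with $\abs{P_n'}\le Kn^{-1}g_n$ such that,
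for $1\le m\le n/2$ and $H\in\M_m$,
\begin{equation}\label{second}
\babs{H*P_{n-m}-hP_n-(\ul h-md\delta\,h)P'_n}\le K\norm H_m\,(m/n)^2g_n.
\end{equation}
In particular, by \eqref{mom},
\begin{equation}\label{first}
\abs{H*P_{n-m}-hP_n}\le K\norm H_m\,(m/n)\,g_n.
\end{equation}
\end{lem}

\begin{lem}\label{lem-R}
We have $\abs{R_n}\le K\eps\gamma_n$ for all $n$.
\end{lem}

\begin{lem}\label{lem-alg}
We have $\gamma\star\gamma\le K\gamma$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-R}]
Split $R_n=\sum_{m=1}^nV_m*P_{n-m}$ at $n/2$. For $m\le n/2$ apply \eqref{second},
with $\norm{V_m}_m\le K\eps m^{-5/2}$. By \eqref{cancel}, the resulting
coefficients of $P_n$ and $P_n'$ are, up to sign, the corresponding sums over
$m>n/2$. Hence
\begin{align*}
\Babs{\sum_{m\le n/2}V_m*P_{n-m}}
&\le K\eps\Bigl[\sum_{m>n/2}m^{-5/2}\Bigl(1+\frac mn\Bigr)
+\sum_{m\le n/2}m^{-5/2}\Bigl(\frac mn\Bigr)^2\Bigr]g_n\\
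&\le K\eps n^{-3/2}g_n.
\end{align*}
For the other terms, \eqref{gauss} and the summability of $k^{1-d/2}$ give
\[
\sum_{n/2<m\le n}\abs{V_m*P_{n-m}}
\le K\eps n^{-d/2}\sum_{k=1}^nk^{1-d/2}\sum_{m=k}^ng_{k+n-m}
\le K\eps n^{-d/2}\sum_{j=1}^ng_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-alg}]
If $1\le k\le m\le n/2$, then by \eqref{gauss} and \eqref{mono},
\[
g_k*\gamma_{n-m}\le Kn^{-3/2}g_{n-m+k}+Kn^{-d/2}\sum_{j=1}^{n-m}g_{j+k}
\le K\gamma_n.
\]
By symmetry and \eqref{sizes} it follows that
\[
(\gamma\star\gamma)_n\le2\sum_{1\le m\le n/2}\gamma_m*\gamma_{n-m}
\le K\gamma_n\sum_{m\ge1}\norm{\gamma_m}_m\le K\gamma_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
The last two lemmas give $\abs{R^{\star j}}\le(K\eps)^j\gamma$ for $j\ge1$. For
small $\eps$ we conclude that
\begin{equation}\label{Q}
\abs{Q_m}\le K\eps\gamma_m,\qquad\abs{q_m}\le K\eps m^{-3/2}\qquad(m\ge1).
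\end{equation}
Since $P_n$ has mass one, $a_n=\sum_{m=0}^nq_m$ and
$r_n=\sum_{m\le n}v_m=-\sum_{m>n}v_m$. Thus $\sum_nr_n=1-\alpha^{-1}$ by
\eqref{cancel}. As $\sum_n\abs{r_n}\le K\eps<1$, we get
$\sum_mq_m=(1-\sum_nr_n)^{-1}=\alpha$. The first claim in \eqref{local} now
follows from \eqref{Q}.

Next, \eqref{AQP} yields
\[
A_n-a_nP_n=\sum_{m=1}^n\bigl(Q_m*P_{n-m}-q_mP_n\bigr).
\]
By \eqref{first} and \eqref{sizes}, the terms with $m\le n/2$ contribute at most
\[
K\eps\sum_{m\le n/2}m^{-3/2}(m/n)\,g_n\le K\eps n^{-1/2}g_n.
\]
By \eqref{Q} and \eqref{gauss}, a term with $m>n/2$ is bounded by
\[
K\eps\Bigl[n^{-3/2}g_n+n^{-d/2}\sum_{j=n-m+1}^ng_j\Bigr],
\]
and a given $j$ occurs in the last sum for at most $j$ values of $m$. Altogether,
$\abs{A_n-a_nP_n}\le K\eps\chi_n$. Lemma \ref{lem-P}(a) and $\chi_n\le Kg_n$ give
the remaining claims.
\end{proof}

\section{Determining the Connective Constant}\label{sec-const}

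We keep the setting of Theorem \ref{thm-local}, including the constant $L$. The
next result brings \eqref{conv} into the form \eqref{A}, provided that Gaussian
bounds before time $m$ imply a bound on $\Pi_m$.

\begin{prop}\label{prop-z}
Let $(C_n)$ solve \eqref{conv} with $\Pi_m\in\M_m$. Suppose that for all $m\ge1$
and $0<z\le2$,
\begin{equation}\label{H}
z^n\abs{C_n}\le2Lg_n\ \text{ for }0\le n<m
\qquad\Longrightarrow\qquad z^m\abs{\Pi_m}\le\eps\psi_m.
\end{equation}
If $\eps$ is small, there is a $z>0$ such that $z+\sum_mz^m\pi_m=1$ and
$z^m\abs{\Pi_m}\le\eps\psi_m$ for all $m$. Consequently Theorem \ref{thm-local}
applies with $W_m=z^m\Pi_m$ and $A_n=z^nC_n$.
\end{prop}

\begin{proof}
Let $f_N(z)\deff z+\sum_{m=1}^Nz^m\pi_m$. Starting from $z_0=1$, we construct
$z_N>0$ with
\begin{equation}\label{zN}
f_N(z_N)=1,\qquad z_N^m\abs{\Pi_m}\le\eps\psi_m\quad\text{for }m\le N.
\end{equation}
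Assume \eqref{zN}. Then $\abs{z_N-1}\le K\eps\le1/3$. Theorem \ref{thm-local},
applied to $W_m=z_N^m\Pi_m\one\{m\le N\}$, shows that $z_N^n\abs{C_n}\le Lg_n$ for
$n\le N$. Put $y\deff z_N(1+\frac1{2N+2})\le2$. As $(y/z_N)^N\le2$, hypothesis
\eqref{H} gives $y^m\abs{\Pi_m}\le\eps\psi_m$, and hence
$y^m\abs{\pi_m}\le K\eps m^{-5/2}$, for all $m\le N+1$. Using
$y^m-z_N^m\le my^{m-1}(y-z_N)$ we find
\[
f_{N+1}(y)-f_N(z_N)\ge(y-z_N)\Bigl(1-K\eps\sum_mm^{-3/2}\Bigr)
-K\eps(N+1)^{-5/2}.
\]
Because $y-z_N\ge1/(3N+3)$, this is positive for small $\eps$, uniformly in $N$.
So $f_{N+1}(0)=0$ and $f_{N+1}(y)>1$. Any $z_{N+1}\in(0,y)$ with
$f_{N+1}(z_{N+1})=1$ completes the induction.

Finally, let $z\in[2/3,4/3]$ be a limit point of $(z_N)$. The inequalities in
\eqref{zN} pass to the limit, and so does the equation, by dominated convergence.
\end{proof}

As a first application we treat the equation studied in \cite{BR}.

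\begin{cor}\label{cor-B}
Let $u>0$, let $B_m\in\M_m$ satisfy $\abs{B_m}\le\beta\psi_m$, and let
$\lambda\ge0$ be such that $\lambda\beta$ is small. Define $C_0=\delta_0$ and
\[
C_n=uS*C_{n-1}+\lambda\sum_{m=1}^nc_mB_m*C_{n-m}.
\]
Then there is a $\mu>0$ such that $A_n\deff\mu^{-n}C_n$ satisfies
\eqref{param}--\eqref{local} with $z=u/\mu$, $W_m=\lambda a_mB_m$ and
$\eps=K\lambda\beta$.
\end{cor}

\begin{proof}
Dividing $C_n$ by $u^n$, we may assume $u=1$. Summation over $x$ gives
\[
(1-\lambda b_m)c_m=c_{m-1}+\lambda\sum_{k=1}^{m-1}b_kc_kc_{m-k},
\qquad\text{where }\sum_k\abs{b_k}\le K\beta.
\]
This determines $c_m$, and thus $C_m$. Under the premise of \eqref{H} we have
$z^n\abs{c_n}\le K$ for $n<m$, so the same identity gives $z^m\abs{c_m}\le K$.
Hence \eqref{H} holds for $\Pi_m=\lambda c_mB_m$ with $\eps=K\lambda\beta$.
\end{proof}

\section{Application to the Weakly Self-Avoiding Walk}\label{sec-saw}

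Now let $S=D$, $p=2$ and $\nu=\nu_0(d,1)$, so that all constants depend only on
$d$. Let $C_n$ be given by \eqref{Cdef}, and put $\bar C_n\deff(2d)^{-n}C_n$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-lace}, $(\bar C_n)$ solves \eqref{conv}. By Lemma
\ref{lem-diagram}, hypothesis \eqref{H} holds with $\eps=K\lambda$. For small
$\lambda$, take $z$ from Proposition \ref{prop-z} and set $\mu\deff2d/z$. Then
$A_n=\mu^{-n}C_n$ satisfies \eqref{local}. The first bound there is the assertion
on $c_n$, and it shows that $a_n\ge1/2$. Dividing the second bound by $a_n$ gives
\eqref{main2}.
\end{proof}

The proof also identifies the parameters: $z=2d/\mu$, $\alpha$ and $\delta$ are
given by \eqref{param} with $\ul s=1$ and $W_m=z^m\Pi_m$. These are the formulas
of Brydges and Spencer \cite{BS}.

\appendix
\section{Estimates for the Reference Walk}\label{app-walk}

We prove Lemma \ref{lem-P} by Fourier inversion at complex frequencies. Write
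$\zeta=\xi+i\theta$ with $\xi,\theta\in\Rd$, and $\zeta^2\deff\sum_j\zeta_j^2$. Two
elementary facts are needed.

The first is that, for a suitable $\nu_0(d,\ell)\ge4\ell^2$ and all $\nu\ge\nu_0$,
\begin{equation}\label{Ehat}
\abs{\hat E(\zeta)}\le\Phi(\zeta)\deff\exp(-\eta\xi^2+\nu\theta^2/8)
\qquad(\xi\in\BB,\ \theta\in\Rd).
\end{equation}
Indeed, $\hat E=\hat S\,(1-\kappa(1-\hat S^2))$ and $\abs\kappa\le1/4$, so
\eqref{S} gives
$\abs{\hat E(\xi)}\le\frac12(1+\abs{\hat S(\xi)})\le1-2\eta\xi^2$. The function
$\theta\mapsto\abs{\hat E(\xi+i\theta)}^2$ is even, and for $\abs\theta\le1$ its
second derivatives are bounded in terms of $\ell$. For such $\theta$ we therefore
have $\abs{\hat E(\zeta)}^2\le1-2\eta\xi^2+\nu_0\theta^2/4\le\Phi^2$ if $\nu_0$ is
large. For $\abs\theta\ge1$ use
$\abs{\hat E(\zeta)}\le\frac32e^{3\ell\abs\theta}$ and $\eta\xi^2\le1/4$. Since
$4\eta\le\delta\le\ell^2$, we also have $\abs{e^{-\delta\zeta^2/2}}\le\Phi(\zeta)$
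for all $\zeta$.

The second fact concerns an entire function $f$ with $f(\zeta)=O(\abs\zeta^4)$ at
zero. For $m\ge1$, with both bounds understood for all $\xi\in\BB$ and
$\theta\in\Rd$,
\begin{equation}\label{schwarz}
\abs f\le t\,(1+m\abs\zeta^2)\,e^{m\nu\theta^2/2}
\qquad\Longrightarrow\qquad
\abs f\le Kt\,m^2\abs\zeta^4e^{m\nu\theta^2/2}.
\end{equation}
This is obvious where $m\abs\zeta^2\ge1$. On the ball $m\abs\zeta^2\le1$ we have
$\xi\in\BB$ and $\abs f\le Kt$, and the claim is Schwarz's lemma on each complex
line through zero.

\begin{proof}[Proof of Lemma \ref{lem-P}]
At sites which are not admissible we set $P_n'=0$, and there is nothing to prove.
Fix an admissible $x$, take $\theta\deff x/(n\nu)$, and define
\[
J[f]\deff\frac p{(2\pi)^d}\int_\BB f(\zeta)\,e^{i\zeta\cdot x}\,d\xi.
\]
If $y\ne x$ is admissible, then $e^{i\xi\cdot(x-y)}$ has integral zero over $\BB$.
Hence $J[\hat U]=U(x)$ for $U\in\M_n$. For $0\le m\le n/2$ we have
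\begin{equation}\label{Theta}
e^{m\nu\theta^2/2}\,\Phi^{n-m}\le\Theta\deff
\exp(-n\eta\xi^2/2+3n\nu\theta^2/8).
\end{equation}
For $j=0,1,2$ we have $(n\abs\zeta^2)^j\le K\exp(n\eta\xi^2/4+n\nu\theta^2/8)$, and
therefore
\begin{equation}\label{int}
\int_{\Rd}\abs\zeta^{2j}\,\Theta\,\abs{e^{i\zeta\cdot x}}\,d\xi
\le Kn^{-j-d/2}e^{n\nu\theta^2/2-\theta\cdot x}\le Kn^{-j}g_n(x).
\end{equation}
This proves the bounds on $P_n(x)=J[\hat E^n]$ and on
$P'_n(x)\deff J[-\zeta^2\hat E^n/2d]$.

By symmetry, $\hat H(\zeta)=h-\ul h\,\zeta^2/2d+O(\abs\zeta^4)$ at zero, and in the
same way $\hat E(\zeta)=1-\delta\zeta^2/2+O(\abs\zeta^4)$. Thus
\[
f\deff\hat H-\bigl(h-(\ul h-md\delta\,h)\,\zeta^2/2d\bigr)\hat E^m
\]
is $O(\abs\zeta^4)$. By \eqref{mom} and \eqref{Ehat} it satisfies the premise of
\eqref{schwarz} with $t=K\norm H_m$. So \eqref{Theta} gives
$\abs{f\hat E^{n-m}}\le K\norm H_m\,m^2\abs\zeta^4\Theta$. The left side of
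\eqref{second} at $x$ equals $\abs{J[f\hat E^{n-m}]}$, and \eqref{second} follows
from \eqref{int}.

It remains to compare $P_n$ with the normal density. We may assume $n\ge2$,
because $\varphi_\delta\le Kg_1$. Apply \eqref{schwarz} with $m=1$ to
$\hat E-e^{-\delta\zeta^2/2}$. For $\xi\in\BB$ this gives
\[
\babs{\hat E^n-e^{-n\delta\zeta^2/2}}
\le n\,\babs{\hat E-e^{-\delta\zeta^2/2}}\,\Phi^{n-1}\le Kn\abs\zeta^4\Theta.
\]
By \eqref{int}, $P_n(x)$ differs from $J[e^{-n\delta\zeta^2/2}]$ by at most
$Kn^{-1}g_n(x)$. If the latter integral is extended from $\BB$ to $\Rd$, it becomes
$p\,\varphi_{n\delta}(x)$. Outside $\BB$ we have
$\abs{e^{-n\delta\zeta^2/2}}\le\Theta\le\abs\zeta^2\Theta$, so by \eqref{int} the
extension also costs at most $Kn^{-1}g_n(x)$.
\end{proof}

\section{The Lace Expansion}\label{app-lace}

\subsection{Construction of the Lace Functions}

We use the setting of Section \ref{sec-saw}. Let $(X_t)$ be simple random walk
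started at $0$. Independently of the walk and of each other, mark the pairs of
times $s<t$ with probability $\lambda$. A marked pair $st$ with $X_s=X_t$ is a
\emph{collision}. An interval $[a,b]$ is \emph{clean} if there is no collision with
$a\le s<t\le b$, and $I[a,b]$ is the indicator of this event. Then
\[
\bar C_n(x)=\PP\bigl(I[0,n]=1,\ X_n=x\bigr).
\]
Put $T_{-1}\deff0$, $T_0\deff1$ and, with $\min\emptyset=\infty$,
\[
T_{N+1}\deff\min\{t>T_N:\ st\text{ is a collision for some }s\in[T_{N-1},T_N)\}.
\]
On $\{T_N<\infty\}$ let $Z_N\deff\prod_{i=0}^NI[T_{i-1},T_i]$. Define
\[
\Pi_m^{(N)}(x)\deff\PP(T_N=m,\ Z_N=1,\ X_m=x),\qquad
\Pi_m\deff\sum_{N\ge1}(-1)^N\Pi_m^{(N)}.
\]
The sum is finite because $T_N>N$, and clearly $\Pi_m\in\M_m$.

\begin{lem}\label{lem-lace}
For $n\ge1$ we have $\bar C_n=D*\bar C_{n-1}+\sum_{m=1}^n\Pi_m*\bar C_{n-m}$.
\end{lem}

\begin{proof}
Suppose $T_N\le n$. A pair in $[T_{N-1},n]$ either lies on one side of $T_N$ or has
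$s<T_N<t$. Hence
\[
I[T_{N-1},n]=I[T_{N-1},T_N]\,I[T_N,n]\,\bigl(1-\one\{T_{N+1}\le n\}\bigr).
\]
Start with $N=0$, and insert the identity for $N+1$ into the subtracted term of the
identity for $N$. This gives
\[
I[0,n]=\sum_{N\ge0}(-1)^N\sum_{m=1}^n\one\{T_N=m,\ Z_N=1\}\,I[m,n].
\]
The event $\{T_N=m,\ Z_N=1\}$ and $X_m$ are determined by the steps and marks
within $[0,m]$. They are therefore independent of $I[m,n]$ and $X_n-X_m$. Multiply
by $\one\{X_n=x\}$ and take expectations. The term $N=0$ gives
$D*\bar C_{n-1}(x)$, and the others give the sum over $m$.
\end{proof}

\subsection{Estimating the Lace Functions}

\begin{lem}\label{lem-diagram}
Let $0<z\le2$ and $m\ge1$, and suppose $z^n\bar C_n\le2Lg_n$ for $0\le n<m$. Then
$z^m\Pi_m^{(N)}\le(K\lambda)^N\psi_m$ for all $N\ge1$. In particular,
$z^m\abs{\Pi_m}\le K\lambda\psi_m$ if $\lambda$ is small.
\end{lem}

\begin{proof}
We will use $g_k\le K(k+1)^{-d/2}$ and $g_0\le Kg_1$. On the event which defines
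$\Pi_m^{(1)}$, the pair $0m$ is a collision and $[1,m]$ is clean. So
\[
z^m\Pi_m^{(1)}\le\lambda z^m(D*\bar C_{m-1})(0)\,\delta_0
\le K\lambda m^{-d/2}g_0\le K\lambda\psi_m.
\]

Let $N\ge2$. On the event which defines $\Pi_m^{(N)}(x)$ there are collisions
$s_it_i$, $1\le i\le N$, with $t_i=T_i$ and
\[
0=s_1<s_2<t_1\le s_3<t_2\le\dots\le s_N<t_{N-1}<t_N=m.
\]
These times cut $[0,m]$ into $2N-1$ intervals, each of length less than $m$. All of
them are clean, because $Z_N=1$ and no collision $0t$ has $t<T_1$. None of them
contains both ends of a pair $s_it_i$. For fixed times, the $N$ marks and the $2N-1$
pieces are thus independent. We take a union bound over the times and over the sites
$y_i=X_{s_i}=X_{t_i}$, where $y_1=0$ and $y_N=x$. Each mark contributes $\lambda$. A
clean piece of length $l$ from $y$ to $y'$, together with its factor $z^l$,
contributes at most $2Lg_l(y'-y)$.

Regard the pieces as edges on $\{1,\dots,N\}$. They are the edges $\{i,i+1\}$, the
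edges $\{i,i+2\}$, and one more copy of each of $\{1,2\}$ and $\{N-1,N\}$. They split
into three paths from $1$ to $N$,
\[
1,2,3,4,\dots,\qquad1,3,5,7,\dots,\qquad1,2,4,6,\dots,
\]
where whichever of the last two arrives at $N-1$ ends with the extra edge
$\{N-1,N\}$. For fixed lengths, let $F_1,F_2,F_3$ be the products of the factors
$g_l(y'-y)$ along these paths. Among the variables $y_2,\dots,y_{N-1}$, the function
$F_2$ involves those of odd index and $F_3$ those of even index. By Cauchy--Schwarz,
\[
\sum_{y_2,\dots,y_{N-1}}F_1F_2F_3\le
\norm{F_1}_{\ell^2}\norm{F_2}_{\ell^2}\norm{F_3}_{\ell^2},
\]
where each norm is taken over the interior sites of its own path.

Put $\rho(l)\deff(l+1)^{-d/4}$. For $l\ge0$, the function $g_l^2$ lies between two
constant multiples of $\rho(l)^2\varphi_{l\nu/2}$. For a path whose edges have
lengths $l_1,\dots,l_r$ with sum $l$, \eqref{gauss} therefore gives
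\[
\norm F_{\ell^2}=\bigl(g_{l_1}^2*\dots*g_{l_r}^2(x)\bigr)^{1/2}
\le K^r\,\frac{\rho(l_1)\cdots\rho(l_r)}{\rho(l)}\,g_l(x).
\]
Since $d>4$, $\rho$ is summable, and so $\sum_{j=0}^l\rho(j)\rho(l-j)\le K\rho(l)$.
Hence the sum of $\norm F_{\ell^2}$ over all $l_1,\dots,l_r\ge0$ with total $l$ is at
most $K^rg_l(x)$. Ordering the total lengths of the three paths as $k\le j\le l$, so
that $l\ge m/3$, we obtain
\begin{align*}
z^m\Pi_m^{(N)}
&\le(K\lambda)^N\sum_{\substack{k+j+l=m\\0\le k\le j\le l}}g_k\,g_j\,g_l\\
&\le(K\lambda)^Nm^{-d/2}\sum_{0\le k\le m/3}g_k\sum_{j\ge k}(j+1)^{-d/2}
\le(K\lambda)^N\psi_m.\qedhere
\end{align*}
\end{proof}

\end{document}
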